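\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{The Shapley flow and the optimal rate in Neyman's limit theorem\\ for weighted majority games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper determines how fast voting power approaches voting weight. Consider a weighted majority game with total weight one, largest weight $\Delta$ and quota $q$, and let $\bar q=\min\{q,1-q\}$. Neyman proved in 1982 that the Shapley--Shubik index approaches the weight vector as $\Delta/\bar q$ tends to zero. We show that, for $\Delta\le\bar q$, the worst-case $\ell^1$ distance between these vectors is of exact order $\sqrt{\Delta/\bar q}$, and the worst-case Euclidean distance is of exact order $\Delta/\sqrt{\bar q}$. In particular, the linear rate conjectured by Kurz is false. The proof treats the index as a unitary flow across a cut of the directed hypercube, and uses the conservation constraints to pass from heavy agents to light agents. As an application, Penrose's limit theorem holds for the Shapley--Shubik index along every bounded sequence of weights, for all agents whose weights occur infinitely often.
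\end{abstract}

\section{Introduction}

A weighted majority game is described by positive weights $w_1,\ldots,w_n$ that sum to one and by a quota $q\in(0,1)$. A coalition wins when its weight is at least $q$. The Shapley--Shubik index $\Sh_i$ of agent $i$ is the probability that $i$ turns its predecessors into a winning coalition when the agents are ordered at random (Shapley and Shubik \cite{SS}). This index may be far from $w_i$ in a small committee. We ask how far it can be when all weights are small. Throughout, $\Delta=\max_i w_i$ and $\bar q=\min\{q,1-q\}$.

The study of large voting games goes back to Penrose \cite{Penrose}, Shapiro and Shapley \cite{ShapiroShapley}, and Milnor and Shapley \cite{MilnorShapley}. The central result is due to Neyman \cite{Neyman82}: for each $\varepsilon>0$ there is a $K$ such that $\bar q>K\Delta$ implies $\|\Sh-w\|_1<\varepsilon$. This theorem underlies the existence of the asymptotic value of non-atomic voting games (Neyman \cite{Neyman81}; see \cite{Neyman88} for games with atoms), but its statement gives no rate. For the nucleolus, Kurz et al. \cite{KNN} bound the $\ell^1$ distance to $w$ by $2\Delta/\bar q$. Kurz \cite{Kurz} conjectures a similar inequality for the Shapley--Shubik index:\footnote{The constant $5$ plays no role here, since Theorem \ref{lower} rules out every constant.}
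\begin{equation}\label{conj}
\|\Sh-w\|_1\le 5\Delta/\bar q .
\end{equation}
Precise estimates exist for random weights (Filmus et al. \cite{FOS}), and Bennett et al. \cite{BDSV} approximate the index of a game without dominant weights by an affine function of the weights, in Euclidean distance. We know of no earlier explicit $\ell^1$ rate that is valid for all weight vectors.

One step of our proof is phrased using the description of values by flows in Algaba et al. \cite{ARS}, which builds on Weber \cite{Weber} and Aguilera et al. \cite{Aguilera}. A marginalist value is efficient exactly when its coefficients form a unitary flow, because the coefficient of a coalition in the total payoff is its inflow minus its outflow. We use this identity quantitatively. At each scale, the agents split into heavy and light ones. The heavy agents are few, and an orthogonality argument controls their payoffs. The light agents may be arbitrarily numerous, so that argument is useless for them. However, conservation of the flow determines their total payoff from that of the heavy agents, and smoothness determines their individual payoffs from this total. This leads to three groups of results.

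Firstly, Theorem \ref{main} considers any group of agents whose weights are small relative to the weight of the group. It shows that they share their power almost proportionally, whatever the weights of the other agents, apart from the orders in which the pivot arrives very early or very late.

Secondly, we settle the question of the rate. Theorem \ref{upper} gives an absolute constant $C$ such that every weighted majority game satisfies
$$\|\Sh-w\|_1\le C\sqrt{\Delta/\bar q}\qquad\mbox{and}\qquad \|\Sh-w\|_2\le C\Delta/\sqrt{\bar q}.$$
Theorem \ref{lower} shows that both bounds are attained, up to a constant factor, for every quota and every $\Delta\le\bar q$. Thus (\ref{conj}) is false, and the best $K$ in Neyman's theorem is of order $\varepsilon^{-2}$. Our proofs do not use that theorem.

Finally, we turn to limit theorems. Lindner and Machover \cite{LM} deduce from Neyman's theorem that the ratio of two indices converges to the ratio of the two weights, provided the replicas of each of the two agents keep a positive fraction of the total weight. For bounded weights, Corollary \ref{penrose} only requires the number of replicas to tend to infinity. Corollaries \ref{scalar} and \ref{atoms} give rates for scalar measure games and for games with major agents.

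The auxiliary tools are classical. Random arrival times come from Owen's multilinear extension \cite{Owen}. Orthogonality is a standard way to compare Banzhaf indices with weights (see Matulef et al. \cite{MORS}). Lemma \ref{occupation} is an analogue, for sampling without replacement, of Erickson's bound on the renewal function \cite{Erickson}. Smoothing by kernels with bounded spectrum goes back to the Berry--Esseen theorem \cite{Esseen}.

Section \ref{prelim} fixes the notation for games and flows. Section \ref{trunc} introduces truncations of the Shapley flow. Section \ref{prop} proves the proportionality theorem. Section \ref{rate} establishes the optimal rate. Section \ref{limits} derives the limit theorems, and Section \ref{concl} contains closing comments.

\section{Preliminaries}\label{prelim}

\subsection{Weighted majority games}

Let $N=\{1,\ldots,n\}$ be the set of agents. A {\bf weight vector} is a vector $w\in\R^N$ with positive coordinates that sum to one. Agents of weight zero could be added without changing any result, since they have index zero and do not affect the other indices. For $x\in\R^N$ and $S\subseteq N$, write $x(S)=\sum_{i\in S}x_i$. Given a {\bf quota} $q\in(0,1)$, the {\bf weighted majority game} $[q;w]$ gives worth $1$ to $S$ if $w(S)\ge q$, and worth $0$ otherwise. In an ordering of $N$, agent $i$ is {\bf pivotal} if its set $S$ of predecessors satisfies $w(S)<q\le w(S)+w_i$. The {\bf Shapley--Shubik index} $\Sh_i$ is the probability of this event under a uniformly random ordering.

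We generate this ordering by independent {\bf arrival times} $U_1,\ldots,U_n$, uniform on $[0,1]$. Set
$$X(t)=\sum_{j\in N}w_j\one_{\{U_j\le t\}},\qquad X_i(t)=\sum_{j\ne i}w_j\one_{\{U_j\le t\}},\qquad \tau=\min\{t: X(t)\ge q\}.$$
The process $X_i$ is independent of $U_i$, and $\tau$ is the arrival time of the pivotal agent.

\medskip
\noindent {\bf Notation.} The letter $C$ denotes an absolute constant that may change from one occurrence to the next. We write $c_k=4^{-k}\binom{2k}{k}$. The sequence $(c_k)$ is decreasing, and $c_k\ge 1/(2\sqrt k)$ for $k\ge1$.

\subsection{Flows}

The {\bf directed hypercube} has vertex set $2^N$ and edges $(S,S\cup i)$, $i\notin S$. A real function $\Lambda$ on its edges defines the {\bf marginalist value}
$$\Phi_i(v)=\sum_{S\subseteq N\setminus i}\Lambda(S,S\cup i)\bigl(v(S\cup i)-v(S)\bigr),\qquad v:2^N\longrightarrow\R .$$
Collecting the coefficient of each $v(S)$ gives
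\begin{equation}\label{divergence}
\sum_{i\in N}\Phi_i(v)=\sum_{S\subseteq N}v(S)\Bigl(\sum_{i\in S}\Lambda(S\setminus i,S)-\sum_{i\notin S}\Lambda(S,S\cup i)\Bigr).
\end{equation}
The bracket is the {\bf net inflow} at $S$. The function $\Lambda$ is a {\bf unitary flow} if the net inflow is $-1$ at $\emptyset$, $1$ at $N$, and $0$ elsewhere. By (\ref{divergence}), this is equivalent to efficiency, that is, to $\sum_i\Phi_i(v)=v(N)-v(\emptyset)$ for all $v$. This is the hypercube case of Theorem 2 in \cite{ARS}.

The Shapley value corresponds to the {\bf Shapley flow}
$$\Lambda(S,S\cup i)=\frac{s!\,(n-s-1)!}{n!}=\int_0^1t^s(1-t)^{n-s-1}\,dt,\qquad s=|S|.$$
The losing and the winning coalitions of $[q;w]$ form a cut, and $\Sh_i$ is the flow on those edges of the cut that add agent $i$.

\begin{example}\label{ex}
Take $200$ agents with $201$ votes each and $200$ agents with one vote each, under simple majority. A coalition wins with $20201$ of the $40400$ votes. An agent with one vote is pivotal exactly when $100$ agents of each kind precede it. So these agents hold the fraction $1/202$ of the votes, while their total index is
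$$\binom{200}{100}\binom{199}{100}\Big/\binom{400}{200}=\frac{c_{100}^2}{2c_{200}}=0.0398\ldots$$
Hence $\|\Sh-w\|_1>0.069$, whereas $5\Delta/\bar q=1005/20199<0.05$. This game violates (\ref{conj}).
\end{example}

\section{Truncations of the Shapley flow}\label{trunc}

For a Lipschitz function $\psi:[0,1]\longrightarrow[0,1]$, define
$$\Lambda^\psi(S,S\cup i)=\int_0^1\psi(t)\,t^s(1-t)^{n-s-1}\,dt .$$
For a bounded Borel function $H:\R\longrightarrow\R$, let $\Phi^\psi(H)$ be the payoff vector that the associated marginalist value assigns to $S\longmapsto H(w(S))$. It is linear in $H$, and
\begin{equation}\label{phi}
\Phi_i^\psi(H)=\int_0^1\psi(t)\,\E\bigl[H(X_i(t)+w_i)-H(X_i(t))\bigr]\,dt .
\end{equation}
In particular, $\Sh=\Phi^1(H_0)$, where $H_0=\one_{[q,\infty)}$.

Fix $\eta\in(0,1/4]$. Let $\chi$ be the continuous function that vanishes outside $[\eta,1-\eta]$, equals $1$ on $[2\eta,1-2\eta]$, and is affine on the two remaining intervals. Replacing the Shapley flow by $\Lambda^\chi$ leaves the {\bf remainder}
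$$r_i=\Sh_i-\Phi_i^\chi(H_0)=\E\bigl[(1-\chi(\tau))\one_{\{i\mathrm{\ is\ pivotal}\}}\bigr],$$
which satisfies
\begin{equation}\label{remainder}
0\le r_i\le\Sh_i\qquad\mbox{and}\qquad r(N)\le\Prob\bigl(\tau\notin[2\eta,1-2\eta]\bigr).
\end{equation}
We also need the functions $\chi_j(t)=t^j\chi(t)$ for integers $j\ge0$. The Lipschitz constant of $\chi_j$ is at most $j+1/\eta\le2^j/\eta$. Finally, put $H^y(x)=H(x+y)$ and
$$A(H)=\sup_{y\in\R}\Bigl(\E\Bigl[\Bigl(\int_0^1|H(X(t)+y)|\,dt\Bigr)^2\Bigr]\Bigr)^{1/2},$$
so that $A(H^y)=A(H)$.

A truncated flow no longer satisfies the conservation constraints. The next lemma bounds the defect, and shows that truncation yields a Euclidean estimate in return.

\begin{lemma}\label{basic}
For each bounded Borel function $H$ and each $j\ge0$:
\begin{enumerate}
\item $\bigl|\sum_{i\in N}\Phi_i^{\chi_j}(H)\bigr|\le 2^jA(H)/\eta$;
\item $\|\Phi^{\chi_j}(H)\|_2\le\sqrt{2/\eta}\;A(H)$.
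\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Point 1}. Since $\chi_j(0)=\chi_j(1)=0$, the net inflow of $\Lambda^{\chi_j}$ at a coalition of size $s\in\{0,\ldots,n\}$ is
$$\int_0^1\chi_j(t)\,\frac{d}{dt}\bigl(t^s(1-t)^{n-s}\bigr)\,dt=-\int_0^1\chi_j'(t)\,t^s(1-t)^{n-s}\,dt .$$
By (\ref{divergence}),
$$\sum_{i\in N}\Phi_i^{\chi_j}(H)=-\int_0^1\chi_j'(t)\,\E\bigl[H(X(t))\bigr]\,dt .$$
The claim follows from $|\chi_j'|\le2^j/\eta$ and the Cauchy--Schwarz inequality.

{\bf Point 2}. Define
$$Y=\int_0^1\chi_j(t)H(X(t))\,dt\qquad\mbox{and}\qquad \xi_i=\frac1\eta\bigl(\one_{\{U_i<\eta\}}-\one_{\{U_i>1-\eta\}}\bigr).$$
For $t\in[\eta,1-\eta]$, we have $X(t)=X_i(t)+w_i$ if $U_i<\eta$, and $X(t)=X_i(t)$ if $U_i>1-\eta$. As $X_i$ is independent of $U_i$, formula (\ref{phi}) gives $\E[Y\xi_i]=\Phi_i^{\chi_j}(H)$. The variables $\xi_i$ are independent, with mean $0$ and variance $2/\eta$. By Bessel's inequality,
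$$\sum_{i\in N}\bigl(\E[Y\xi_i]\bigr)^2\le\frac2\eta\,\E[Y^2]\le\frac2\eta\,A(H)^2 ,$$
as claimed.
\end{proof}

\section{Proportionality among minor agents}\label{prop}

In this section, no assumption is made on the weights outside the group under consideration.

\begin{theorem}\label{main}
Let $[q;w]$ be a weighted majority game and let $D\subseteq N$ be nonempty. Put $m=w(D)$ and $\Delta_D=\max_{i\in D}w_i$, and suppose that $\eta\in(0,1/4]$ satisfies $\eta m\ge9\Delta_D$. Then there are $\kappa\in\R$ and $z\in\R^D$ such that
$$\forall i\in D,\quad \Sh_i=\kappa w_i+z_i+r_i,$$
where $r$ is the remainder in (\ref{remainder}), and
$$\|z\|_1\le C\sqrt{\frac{\Delta_D}{\eta m}},\qquad\|z\|_2\le C\,\frac{\Delta_D}{m\sqrt\eta}.$$
\end{theorem}

The proof uses three lemmas. The first one bounds the time that $X$ spends in a short interval. For $\delta>0$, define the {\bf effective number of agents at scale $\delta$} by
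$$\nu(\delta)=\sum_{i\in N}\min\{1,w_i/\delta\},$$
and set $\nu(0)=n$. The function $\nu$ is continuous and nonincreasing on $[0,\infty)$, and $\nu(\delta/2)\le2\nu(\delta)$.

\begin{lemma}\label{occupation}
Let $\delta>0$.
\begin{enumerate}
\item Let $J$ be a half-open interval of length $\delta$, and let $T$ be the Lebesgue measure of $\{t\in[0,1]:X(t)\in J\}$. Then $(\E[T^2])^{1/2}\le38/\nu(\delta)$.
\item If $|H(x)|\le(1+|x-q|/\delta)^{-2}$ for all $x$, then $A(H)\le152/\nu(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Point 1}. Put $b_i=\min\{1,w_i/\delta\}$. Let $T_1$ be the time spent in $J$ during $[0,1/2]$, and let $\sigma$ be the first time at which $X$ lies in $J$, with $\sigma=\infty$ if there is none. Take $u\in(0,1/2)$. Since $X$ is nondecreasing, $T_1>u$ implies that $\sigma<1/2-u$ and $X(\sigma+u)\in J$. In that case the set $B$ of agents who arrive during $(\sigma,\sigma+u]$ satisfies $w(B)<\delta$, and so $b(B)<1$.

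Condition on the history up to $\sigma$, on the event $\sigma<1/2-u$. Let $R$ be the set of agents who have not yet arrived. Their arrival times are independent and uniform on $(\sigma,1]$, so each of them belongs to $B$ with probability at least $u$. Recall that $1-e^{-x}\ge x/2$ on $[0,1]$. By Markov's inequality applied to $e^{-b(B)}$, the conditional probability that $b(B)<1$ is at most
$$e\prod_{i\in R}\bigl(1-ub_i/2\bigr)\le e\exp\bigl(-u\,b(R)/2\bigr).$$
On the same event, $R$ contains $R'=\{i:U_i>1/2\}$. Therefore,
$$\Prob(T_1>u)\le e\,\E\bigl[\exp\bigl(-u\,b(R')/2\bigr)\bigr]=e\prod_{i\in N}\frac{1+e^{-ub_i/2}}{2}\le e\exp\bigl(-u\,\nu(\delta)/8\bigr).$$
Since $T_1\le1/2$, it follows that
$$\E[T_1^2]=\int_0^{1/2}2u\,\Prob(T_1>u)\,du\le\frac{128e}{\nu(\delta)^2}\le\Bigl(\frac{19}{\nu(\delta)}\Bigr)^2 .$$
Replacing each $U_i$ by $1-U_i$ and $J$ by $1-J$ gives the same bound for the time spent in $J$ during $[1/2,1]$. Minkowski's inequality completes the argument.

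{\bf Point 2}. Fix $y$, and partition $\R$ into the intervals $J_k=[q-y+k\delta,\,q-y+(k+1)\delta)$, $k\in\mathbb Z$. On $J_k$, the function $|H^y|$ is at most $(k+1)^{-2}$ if $k\ge0$, and at most $k^{-2}$ if $k<0$. These numbers sum to less than $4$. Apply Point 1 and Minkowski's inequality.
\end{proof}

The second lemma recovers the individual payoffs of light agents from their total payoff. For $\delta>0$, call a function $H$ {\bf $\delta$-smooth} if $H'$ is a Schwartz function whose Fourier transform $\int H'(x)e^{-\mathrm{i}\omega x}dx$ vanishes for $|\omega|>1/\delta$. We use Bernstein's inequality (Boas \cite{Boas}, Chapter 11): if the Fourier transform of a Schwartz function $f$ vanishes for $|\omega|>1/\delta$, then
\begin{equation}\label{bernstein}
\|f'\|_\infty\le\|f\|_\infty/\delta .
\end{equation}
The set of {\bf light agents at scale $\delta$} is $L(\delta)=\{i\in N:w_i\le\delta/9\}$. The other agents are {\bf heavy}. Note that $L(0)$ is empty.

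\begin{lemma}\label{light}
Let $H$ be $\delta$-smooth, suppose that $L=L(\delta)$ is nonempty, and set
$$\Theta=\sup_{j\ge0,\;y\in\R}\;2^{-j}\Bigl|\sum_{i\in L}\Phi_i^{\chi_j}(H^y)\Bigr| .$$
Then there is a $\kappa\in\R$ such that, for each $i\in L$,
$$|\Phi_i^\chi(H)|\le2\Theta\,\frac{w_i}{w(L)}\qquad\mbox{and}\qquad|\Phi_i^\chi(H)-\kappa w_i|\le5\Theta\,\frac{w_i^2}{\delta\,w(L)} .$$
\end{lemma}

\begin{proof}
For $i\in L$ and $j\ge0$, define
$$f_j(y)=\int_0^1\chi_j(t)\,\E\bigl[H'(X(t)+y)\bigr]dt,\qquad f_{i,j}(y)=\int_0^1\chi_j(t)\,\E\bigl[H'(X_i(t)+y)\bigr]dt .$$
Let $M$ be the supremum of $2^{-j}\|f_{i,j}\|_\infty$ over $i\in L$ and $j\ge0$. It is finite, since $M\le\|H'\|_\infty$. Each $f_{i,j}$ is a finite linear combination of translates of $H'$. Hence (\ref{bernstein}) gives $\|f_{i,j}'\|_\infty\le2^jM/\delta$.

Agent $i$ has arrived by time $t$ with probability $t$, independently of $X_i$. Since $t\chi_j(t)=\chi_{j+1}(t)$, we get
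$$f_j(y)-f_{i,j}(y)=f_{i,j+1}(y+w_i)-f_{i,j+1}(y),$$
and so
\begin{equation}\label{l1}
|f_j(y)-f_{i,j}(y)|\le2\cdot2^jM\,w_i/\delta .
\end{equation}
Next, by (\ref{phi}),
\begin{equation}\label{l2}
\Phi_i^{\chi_j}(H^y)=\int_0^{w_i}f_{i,j}(y+u)\,du .
\end{equation}
This differs from $w_if_{i,j}(y)$ by at most $2^jMw_i^2/(2\delta)$. Together with (\ref{l1}), this yields
\begin{equation}\label{l3}
\bigl|\Phi_i^{\chi_j}(H^y)-w_if_j(y)\bigr|\le\frac52\cdot2^jM\,w_i^2/\delta .
\end{equation}
Sum (\ref{l3}) over $i\in L$ and use $w_i/\delta\le1/9$ to obtain
$$2^{-j}|f_j(y)|\le\frac{\Theta}{w(L)}+\frac5{18}M .$$
By (\ref{l1}) again, for each $i\in L$,
$$2^{-j}|f_{i,j}(y)|\le\frac{\Theta}{w(L)}+\frac5{18}M+\frac29M=\frac{\Theta}{w(L)}+\frac M2 .$$
Taking the supremum over $i$, $j$ and $y$ shows that $M\le2\Theta/w(L)$. The two claims now follow from (\ref{l2}) and (\ref{l3}) with $j=0$, $y=0$ and $\kappa=f_0(0)$.
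\end{proof}

The third lemma applies these estimates to smoothed versions of the game. Fix once and for all a Schwartz probability density whose Fourier transform vanishes outside $[-1,1]$. One may take a multiple of $\hat g^2$, where $g$ is a nonzero, real, even, smooth function supported in $[-1/2,1/2]$. Let $F$ be the distribution function of this density, and put
$$H_\delta(x)=F\bigl((x-q)/\delta\bigr),\qquad\delta>0 .$$
The function $H_\delta$ is $\delta$-smooth and nondecreasing, with values in $[0,1]$. It satisfies $|H_\delta(x)-H_0(x)|\le C(1+|x-q|/\delta)^{-2}$ for all $x$. By the triangle inequality, $H_{\delta'}-H_\delta$ satisfies a bound of the same form whenever $0\le\delta'<\delta$. So Point 2 of Lemma \ref{occupation} gives
\begin{equation}\label{amplitude}
A(H_{\delta'}-H_\delta)\le C/\nu(\delta),\qquad0\le\delta'<\delta .
\end{equation}

\begin{lemma}\label{band}
Let $0\le\delta'<\delta$ satisfy $\nu(\delta')\le2\nu(\delta)$ and $\eta\nu(\delta)\ge1$. Put $G=H_{\delta'}-H_\delta$ and $L=L(\delta')$.
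\begin{enumerate}
\item $\|\Phi^\chi(G)\|_1\le C/\sqrt{\eta\nu(\delta)}$.
\item If $L$ is nonempty, there is a $\kappa\in\R$ such that
$$\forall i\in L,\quad|\Phi_i^\chi(G)-\kappa w_i|\le\frac{C}{\sqrt{\eta\nu(\delta)}}\cdot\frac{w_i^2}{\delta'\,w(L)} .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Each heavy agent contributes at least $1/9$ to $\nu(\delta')$, so $|N\setminus L|\le18\nu(\delta)$. The Cauchy--Schwarz inequality, Point 2 of Lemma \ref{basic} and (\ref{amplitude}) give, for all $j$ and $y$,
\begin{equation}\label{heavy}
\sum_{i\notin L}\bigl|\Phi_i^{\chi_j}(G^y)\bigr|\le\sqrt{18\nu(\delta)}\,\sqrt{2/\eta}\;A(G)\le\frac{C}{\sqrt{\eta\nu(\delta)}} .
\end{equation}
If $L$ is empty, the proof is complete. Otherwise $\delta'>0$, and $G$ is $\delta'$-smooth. By Point 1 of Lemma \ref{basic} and (\ref{amplitude}),
$$2^{-j}\Bigl|\sum_{i\in N}\Phi_i^{\chi_j}(G^y)\Bigr|\le\frac{C}{\eta\nu(\delta)}\le\frac{C}{\sqrt{\eta\nu(\delta)}} .$$
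Subtract the payoffs of the heavy agents, which are bounded in (\ref{heavy}). This shows that Lemma \ref{light} applies to $G$ at scale $\delta'$ with $\Theta\le C/\sqrt{\eta\nu(\delta)}$. Its first inequality, summed over $L$ and combined with (\ref{heavy}), gives Point 1. Its second inequality gives Point 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\rho=\sqrt{\Delta_D/(\eta m)}\le1/3$ and $\delta_0=9\Delta_D$. For each $\delta\ge\delta_0$,
\begin{equation}\label{coarsefacts}
D\subseteq L(\delta),\qquad w(L(\delta))\ge m,\qquad\nu(\delta)\ge m/\delta .
\end{equation}
We treat separately the two terms of $H_0=H_{\delta_0}+(H_0-H_{\delta_0})$.

\medskip
\noindent {\bf Step (a): scales above $\delta_0$}. Let $\delta_k=2^k\delta_0$, and let $\ell\ge0$ be the largest integer such that $\delta_\ell\le\eta m$. Write
$$H_{\delta_0}=H_{\delta_\ell}+\sum_{k=1}^{\ell}\bigl(H_{\delta_{k-1}}-H_{\delta_k}\bigr).$$
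For $1\le k\le\ell$, we have $\nu(\delta_{k-1})\le2\nu(\delta_k)$ and $\eta\nu(\delta_k)\ge\eta m/\delta_k\ge1$. By Point 2 of Lemma \ref{band} and (\ref{coarsefacts}), there is a $\kappa_k$ such that, for each $i\in D$,
$$\bigl|\Phi_i^\chi(H_{\delta_{k-1}}-H_{\delta_k})-\kappa_kw_i\bigr|\le C\sqrt{\frac{\delta_k}{\eta m}}\cdot\frac{\Delta_D}{\delta_{k-1}}\cdot\frac{w_i}m\le C\,2^{-k/2}\rho\,\frac{w_i}m .$$
It remains to consider $H_{\delta_\ell}$. This function is nondecreasing, so $0\le\Phi_i^{\chi_j}(H_{\delta_\ell}^y)\le\Phi_i^1(H_{\delta_\ell}^y)$. Since the Shapley flow is unitary, the right-hand sides sum to $H_{\delta_\ell}(1+y)-H_{\delta_\ell}(y)\le1$. Thus Lemma \ref{light} applies with $\Theta\le1$. As $\delta_\ell>\eta m/2$, there is a $\kappa_0$ such that, for each $i\in D$,
$$\bigl|\Phi_i^\chi(H_{\delta_\ell})-\kappa_0w_i\bigr|\le5\,\frac{\Delta_D}{\delta_\ell}\cdot\frac{w_i}m\le10\rho^2\,\frac{w_i}m .$$
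With $\kappa=\kappa_0+\cdots+\kappa_\ell$, we conclude that
\begin{equation}\label{coarse}
\forall i\in D,\quad\bigl|\Phi_i^\chi(H_{\delta_0})-\kappa w_i\bigr|\le C\rho\,\frac{w_i}m .
\end{equation}

\noindent {\bf Step (b): scales below $\delta_0$}. Here we double $\nu$ instead of halving the scale. Set $\varepsilon_0=\delta_0$. If $2\nu(\varepsilon_k)<n$, choose by continuity $\varepsilon_{k+1}\in(0,\varepsilon_k)$ with $\nu(\varepsilon_{k+1})=2\nu(\varepsilon_k)$. Otherwise, set $\varepsilon_{k+1}=0$ and stop. The procedure terminates because $\nu\le n$. In both cases $\nu(\varepsilon_{k+1})\le2\nu(\varepsilon_k)$. Moreover, as long as $\varepsilon_k>0$, (\ref{coarsefacts}) gives
$$\eta\nu(\varepsilon_k)=2^k\eta\nu(\delta_0)\ge\frac{2^k}{9\rho^2}\ge1 .$$
The functions $H_{\varepsilon_{k+1}}-H_{\varepsilon_k}$ sum to $H_0-H_{\delta_0}$. By Point 1 of Lemma \ref{band},
\begin{equation}\label{fine1}
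\|\Phi^\chi(H_0-H_{\delta_0})\|_1\le C\rho\sum_{k\ge0}2^{-k/2}\le C\rho .
\end{equation}
Also, Point 2 of Lemma \ref{basic}, (\ref{amplitude}) and (\ref{coarsefacts}) give directly
\begin{equation}\label{fine2}
\|\Phi^\chi(H_0-H_{\delta_0})\|_2\le\frac{C}{\sqrt\eta\,\nu(\delta_0)}\le C\,\frac{\Delta_D}{m\sqrt\eta} .
\end{equation}

Now set $z_i=\Phi_i^\chi(H_0)-\kappa w_i$ for $i\in D$. The bound on $\|z\|_1$ follows from (\ref{coarse}) and (\ref{fine1}). The bound on $\|z\|_2$ follows from (\ref{coarse}) and (\ref{fine2}), because $\sum_{i\in D}w_i^2\le\Delta_Dm$ and $\rho\sqrt{\Delta_D/m}=\Delta_D/(m\sqrt\eta)$.
\end{proof}

\section{The optimal rate}\label{rate}

When $D=N$, efficiency identifies the factor $\kappa$, and the remainder is small.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that each weighted majority game $[q;w]$ with largest weight $\Delta$ satisfies
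$$\|\Sh-w\|_1\le C\sqrt{\frac{\Delta}{\bar q}}\qquad\mbox{and}\qquad\|\Sh-w\|_2\le C\,\frac{\Delta}{\sqrt{\bar q}} .$$
\end{theorem}

\begin{proof}
By (\ref{phi}), $\Sh_i$ is the expected time that $X_i$ spends in $[q-w_i,q)$. During this time, $X$ lies in $[q-\Delta,q+\Delta)$. Since $\nu(\Delta)=1/\Delta$, Point 1 of Lemma \ref{occupation} gives
\begin{equation}\label{sup}
\forall i\in N,\quad\Sh_i\le76\Delta .
\end{equation}

\noindent {\bf Case (a)}: $\Delta>\bar q/36$. We always have $\|\Sh-w\|_1\le2$, and so $\|\Sh-w\|_2^2\le152\Delta$ by (\ref{sup}). Both claims follow, because $1<36\Delta/\bar q$.

\medskip
\noindent {\bf Case (b)}: $\Delta\le\bar q/36$. Take $D=N$ and $\eta=\bar q/4$, so that $\eta\ge9\Delta$. Theorem \ref{main} gives $\Sh=\kappa w+z+r$, with
$$\|z\|_1\le C\sqrt{\Delta/\bar q}\qquad\mbox{and}\qquad\|z\|_2\le C\Delta/\sqrt{\bar q}.$$
The variable $X(t)$ has mean $t$ and variance at most $t(1-t)\Delta$. Since $\bar q\le q\le1-\bar q$, (\ref{remainder}) and Chebyshev's inequality give
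$$\|r\|_1\le\Prob\bigl(X(\bar q/2)\ge q\bigr)+\Prob\bigl(X(1-\bar q/2)<q\bigr)\le4\Delta/\bar q .$$
By (\ref{remainder}) and (\ref{sup}), $\|r\|_2^2\le76\Delta\|r\|_1\le304\Delta^2/\bar q$. Finally, $\Sh(N)=w(N)=1$ implies
$$|\kappa-1|\le\|z\|_1+\|r\|_1\le C\sqrt{\Delta/\bar q}.$$
Both claims follow from $\Sh-w=(\kappa-1)w+z+r$, since $\|w\|_1=1$ and $\|w\|_2\le\sqrt\Delta$.
\end{proof}

The construction of Example \ref{ex} can be adapted to every quota.

\begin{theorem}\label{lower}
For each $q\in(0,1)$ and each $\Delta\in(0,\bar q]$, there is a weight vector $w$ with at most $6/\Delta$ coordinates, none of which exceeds $\Delta$, such that the game $[q;w]$ satisfies
$$\|\Sh-w\|_1\ge\frac18\sqrt{\frac{\Delta}{\bar q}}\qquad\mbox{and}\qquad\|\Sh-w\|_2\ge\frac1{20}\,\frac{\Delta}{\sqrt{\bar q}} .$$
\end{theorem}

\begin{proof}
Let $k=\lceil\bar q/\Delta\rceil$, so that $k\le2\bar q/\Delta$. For $0<b\le\bar q/(2k)$, define $a$ by $\bar q=ka+b/2$, and put $\ell=\lfloor1/a\rfloor$. Then
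$$b<\frac{3\bar q}{4k}\le a<\frac{\bar q}k\le\Delta\qquad\mbox{and}\qquad2k\le\ell\le\frac8{3\Delta} .$$
Take $\ell$ large agents of weight $a-b$ and a set $B$ of $\ell$ small agents of weight $b$. If $\ell a<1$, add one extra agent of weight $1-\ell a<a$. There are at most $2\ell+1\le6/\Delta$ agents, and no weight exceeds $\Delta$.

Consider the orderings that begin with $k$ large and $k$ small agents, in any order, followed by a small agent. This last agent raises the accumulated weight from $\bar q-b/2$ to $\bar q+b/2$. If $q=\bar q$, it is pivotal. If $q=1-\bar q$, it is pivotal in the reversed ordering. In either case, $\Sh(B)$ is at least the probability of these orderings. Without the extra agent, this probability is
$$\binom{2k}{k}\binom{2\ell-2k-1}{\ell-k}\Big/\binom{2\ell}{\ell}=\frac{c_k\,c_{\ell-k}}{2c_\ell}\ge\frac{c_k}2 .$$
The extra agent, if there is one, comes after the first $2k+1$ other agents with probability $(2\ell-2k)/(2\ell+1)\ge2/5$, independently of the relative order of the other agents. Hence $\Sh(B)\ge c_k/5\ge1/(10\sqrt k)$. Since $\Sh$ and $w$ have the same total,
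$$\|\Sh-w\|_1\ge2\bigl(\Sh(B)-w(B)\bigr)\ge\frac1{5\sqrt2}\sqrt{\frac\Delta{\bar q}}-\frac{16b}{3\Delta} .$$
As $5\sqrt2<8$, the first inequality holds when $b$ is small enough. The second one follows from $\|\Sh-w\|_2\ge\sqrt{\Delta/6}\,\|\Sh-w\|_1$ and $8\sqrt6<20$.
\end{proof}

\begin{remark}
For $1\le p\le2$ and $x\in\R^n$, H\"older's inequality gives $n^{1/p-1}\|x\|_1\le\|x\|_p\le\|x\|_1^{2/p-1}\|x\|_2^{2-2/p}$. So Theorems \ref{upper} and \ref{lower} also determine the intermediate norms. For $\Delta\le\bar q$, the supremum of $\|\Sh-w\|_p$ over all weight vectors bounded by $\Delta$ lies between two positive absolute multiples of $\Delta^{3/2-1/p}/\sqrt{\bar q}$.
\end{remark}

\section{From rates to limit theorems}\label{limits}

Let $a_1,a_2,\ldots$ be positive numbers, and fix $q\in(0,1)$. Let $\Sh^n$ be the index of the game with quota $q$ whose weights are proportional to $a_1,\ldots,a_n$. {\bf Penrose's limit theorem} holds for agents $i$ and $j$ if $\Sh_i^n/\Sh_j^n$ tends to $a_i/a_j$.

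\begin{corollary}\label{penrose}
\begin{enumerate}
\item If $k$ agents of $[q;w]$ have weight $w_i$, then
$$\Bigl|\frac{\Sh_i}{w_i}-1\Bigr|\le\frac{C}{\sqrt{\bar q}}\,\min\Bigl\{\frac{\sqrt\Delta}{k\,w_i},\;\frac{\Delta}{\sqrt k\,w_i}\Bigr\}.$$
\item If the sequence $(a_n)$ is bounded, then Penrose's limit theorem holds for any two agents whose weights each occur infinitely often in it.
\end{enumerate}
\end{corollary}

\begin{proof}
Agents of equal weight have equal indices. Hence $k|\Sh_i-w_i|\le\|\Sh-w\|_1$ and $\sqrt k\,|\Sh_i-w_i|\le\|\Sh-w\|_2$, and Point 1 follows from Theorem \ref{upper}. In the setting of Point 2, the ratio $\Delta/w_i$ stays below $\sup_na_n/a_i$ while $k$ tends to infinity. So $\Sh_i/w_i$ tends to $1$ for each of the two agents.
\end{proof}

\begin{remark}
The first term of the minimum gives a rate in the replicative case of \cite{LM}, where $\Delta$ tends to zero and $kw_i$ stays away from zero. The recurrence assumption in Point 2 cannot simply be dropped. In the well-known example with weights $1,2,2,2,\ldots$ and $q=1/2$, the first agent is never pivotal when $n$ is even.
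\end{remark}

Next, let $f:[0,1]\longrightarrow\R$ be right-continuous and of bounded variation, with $f(0)=0$. The {\bf scalar measure game} $f\circ w$ gives worth $f(w(S))$ to $S$. Denote its Shapley value by $\Sh(f\circ w)$, and the total variation measure of $f$ by $|df|$.

\begin{corollary}\label{scalar}
For each weight vector $w$ with largest weight $\Delta$,
$$\|\Sh(f\circ w)-f(1)w\|_1\le C\int_{(0,1]}\min\Bigl\{1,\sqrt{\Delta/\bar q}\Bigr\}\,|df|(q),$$
where the integrand equals $1$ at $q=1$.
\end{corollary}

\begin{proof}
We have $f(x)=\int_{(0,1]}\one_{\{x\ge q\}}\,df(q)$. Use the linearity of the Shapley value, Theorem \ref{upper}, and the bound $\|\Sh-w\|_1\le2$, which also holds at $q=1$.
\end{proof}

If $f$ is continuous at $1$, the integral tends to zero with $\Delta$. This convergence is due to Neyman \cite{Neyman81}, and Corollary \ref{scalar} adds a rate to it.

The last result allows any number of major agents, with arbitrary weights.

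\begin{corollary}\label{atoms}
For each game $[q;w]$ and each nonempty $D\subseteq N$,
$$\sum_{i\in D}\Bigl|\Sh_i-\frac{w_i}{w(D)}\,\Sh(D)\Bigr|\le C\Bigl(\frac{\Delta_D}{\bar q\,w(D)}\Bigr)^{1/3}.$$
\end{corollary}

\begin{proof}
Put $m=w(D)$ and $\theta=(\Delta_D/(\bar qm))^{1/3}$. The left-hand side is at most $2$, so we may assume that $\theta\le1/6$. Take $\eta=\bar q\theta/4$. Then $\Delta_D/(\eta m)=4\theta^2\le1/9$, and Theorem \ref{main} gives $\|z\|_1\le C\theta$. By (\ref{remainder}) and Markov's inequality,
$$r(N)\le\Prob\bigl(X(2\eta)\ge q\bigr)+\Prob\bigl(1-X(1-2\eta)>1-q\bigr)\le4\eta/\bar q=\theta .$$
Thus $\sum_{i\in D}|\Sh_i-\kappa w_i|\le C\theta$. In particular $|\Sh(D)-\kappa m|\le C\theta$, and the triangle inequality gives the result.
\end{proof}

\section{Conclusion}\label{concl}

The worst-case $\ell^1$ distance between the Shapley--Shubik index and the weights is of order $\sqrt{\Delta/\bar q}$. The index can therefore approach the weights much more slowly than the nucleolus does. The upper bound does not depend on the number of agents, because conservation of the flow replaces any count of the light agents. Two questions remain open. We have not determined the best constants in Theorem \ref{upper}, and we do not know whether the exponent $1/3$ in Corollary \ref{atoms} can be raised to $1/2$.

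\end{document}
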